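\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\hs}{\mathbb{R}_+\times\mathbb{R}^{d}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfi}{\mathbf{1}}

\begin{document}

\title[Stable SDEs with Singular Drift: A Short Proof]{A Short Proof of Weak Well-Posedness for Stable SDEs with Singular Time-Dependent Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a non-degenerate $\alpha$-stable process in $\Rd$ with $1<\alpha<2$, not necessarily symmetric. A theorem of P.~Jin states that the equation
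\[
dX_t=dS_t+b(s+t,X_t)\,dt,\qquad X_0=x,
\]
is weakly well-posed if $b\in L^\infty_{loc}(\BR_+;L^\infty(\Rd))+L^q_{loc}(\BR_+;L^p(\Rd))$ and $d/p+\alpha/q<\alpha-1$. We give a short, self-contained proof. Existence and uniqueness both follow from one formula for the occupation density, which comes from the ordinary chain rule. The proof uses no stochastic calculus, solves no Kolmogorov equation, and never smooths the drift.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic differential equation
\begin{equation}\label{sde}
X_t=x+S_t+\int_0^t b(s+r,X_r)\,dr,\qquad t\ge0,
\end{equation}
in which $S$ is an $\alpha$-stable process in $\Rd$, the drift $b:\hs\to\Rd$ is a Borel function, and $(s,x)\in\hs$ is given. The only integrability asked of a solution is
\begin{equation}\label{pathint}
\int_0^t|b(s+r,X_r)|\,dr<\infty\quad\text{a.s.},\qquad t\ge0.
\end{equation}

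For Brownian noise, Krylov and R\"ockner \cite{KR} proved strong well-posedness when $b$ is $L^q$ in time and $L^p$ in space with $d/p+2/q<1$. For rotationally symmetric stable noise with $1<\alpha<2$ and time-independent drift, weak solutions were studied by Portenko and Podolynny \cite{Po,PP} for $b\in L^p$, $p>d/(\alpha-1)$, and by Chen and Wang \cite{CW} and Kim and Song \cite{KS} for $b$ in a Kato class. For time-dependent drifts the corresponding condition is
\begin{equation}\label{cond}
b\in L^\infty_{loc}(\BR_+;L^\infty(\Rd))+L^q_{loc}(\BR_+;L^p(\Rd)),\qquad \frac dp+\frac\alpha q<\alpha-1 .
\end{equation}
Under \eqref{cond}, Zhang \cite{Zh} constructed weak solutions for symmetric non-degenerate $S$. Jin \cite{Jin} removed the symmetry and proved weak uniqueness.

Later work went in several directions. Fitoussi, Jourdain and Menozzi \cite{FJM} derived well-posedness and heat kernel bounds from an Euler scheme, when the spectral measure is comparable to the surface measure. Butkovsky and Gallay \cite{BG} proved existence for a larger range of exponents. Chaudru de Raynal and Menozzi \cite{CM} treated Besov drifts. Kinzebulatov and Yue \cite{KY} treated critical Morrey drifts for isotropic noise, with conditional uniqueness. Ye \cite{Ye} recently extended Jin's theorem to distribution-dependent drifts, more general L\'evy noise and a critical Lorentz class.

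Our aim is a simpler proof of Jin's result \cite[Theorem 1.1]{Jin}.

\begin{theorem}\label{main}
Let $d\ge1$ and $1<\alpha<2$, and let $S$ be an $\alpha$-stable process satisfying the non-degeneracy Assumption \ref{nondeg} below. If \eqref{cond} holds for some $p,q\in(0,\infty]$, then for every $(s,x)\in\hs$ equation \eqref{sde} has a weak solution, and any two weak solutions have the same law.
\end{theorem}

Uniqueness holds among all weak solutions; no Krylov estimate or density bound is assumed. The theorem is stated in \cite{Jin} for $d\ge2$. Allowing $d=1$ and infinite exponents takes no extra work.

The idea of the proof is as follows. Suppose that $X_t=x+S_t+\int_0^t\beta_r\,dr$. For fixed $t$, the curve
\[
r\longmapsto X_r+S_t-S_r,\qquad 0\le r\le t,
\]
joins $x+S_t$ to $X_t$ and is absolutely continuous, since the noise cancels. The chain rule along this curve gives a Duhamel formula for the occupation density of $X$ (Proposition \ref{duhamel}). Taking absolute values in the formula gives a Krylov estimate. This estimate also holds for \eqref{sde} with a small time delay, an equation that is solved by direct integration, and existence follows by letting the delay vanish. For uniqueness we subtract the formulas for two solutions. The difference of the densities then has a finite weighted $L^1$ norm that is at most half of itself.

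Compared with \cite{Jin}, this removes the generator and its resolvent equation, the mollified drifts and the convergence of their resolvent series, the martingale problem, and the conditioning and pasting of solutions. The closest later argument is that of \cite{Ye}. It regularizes the drift, and it obtains both the Krylov estimate and uniqueness by applying It\^o's formula to solutions of backward equations (see \cite[Section 1.4 and Lemma 2.2]{Ye}). These steps are not needed here either.

Several ingredients are borrowed. The proof of Lemma \ref{kernel} is that of Priola \cite[Lemma 3.1]{Pr}, also used in \cite{Jin}. A Krylov estimate that is linear in $\bfE\int|\beta_r|\,dr$, and the use of a power $|b|^\theta$ to close it, are due to Zhang \cite[Theorem 3.1 and proof of Theorem 4.1]{Zh}. Stopping the drift integral in order to reach every solution appears in \cite{BC,Jin,Ye}. Duhamel formulas for the density of a solution appear in \cite{FJM,Ye}, and \cite{FJM} proves uniqueness for such a formula under a pointwise heat kernel bound. Our contraction is the adjoint form of the perturbation estimate in \cite{BC,Jin}, and the induction over observation times is also used in \cite{Ye}. The interpolating curve is an elementary case of the Alekseev--Gr\"obner variation of constants, the delay is Tonelli's device for ordinary differential equations, and the compactness method is that of Skorokhod and Krylov \cite{Kr}. What we contribute is the way these pieces are reduced to a single identity with an elementary proof.

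Section 2 fixes the definitions and lists the textbook facts that we use. Section 3 contains two estimates on the stable density. The occupation formula is derived in Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Rd)$, $p^*$ for the conjugate exponent of $p$, and $|O|$ for the Lebesgue measure of a set $O$. Gradients act on the space variable. The subscript $loc$ in \eqref{cond} means that the norm is finite on every interval $[0,T]$.

Fix $\alpha\in(1,2)$. The process $S$ is a L\'evy process with $\bfE[e^{iu\cdot S_t}]=e^{-t\psi(u)}$, where
\begin{gather*}
\psi(u)=\int_{\Rd}\big(1-e^{iu\cdot y}+iu\cdot y\big)\,\nu(dy)-iu\cdot\gamma,\\
\nu(B)=\int_{\mathbb S^{d-1}}\int_0^\infty\bfi_B(r\xi)\,\frac{dr}{r^{1+\alpha}}\,\mu(d\xi),
\end{gather*}
for some $\gamma\in\Rd$ and some finite measure $\mu$ on the unit sphere. By the homogeneity of $\nu$,
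\begin{equation}\label{scaling}
S_t-t\gamma\ \text{ has the same law as }\ t^{1/\alpha}(S_1-\gamma).
\end{equation}

\begin{assumption}\label{nondeg}
The support of $\mu$ spans $\Rd$.
\end{assumption}

We call a c\`adl\`ag process with the law above an \emph{$(\CF_t)$-stable process} if it is adapted to the filtration $(\CF_t)$ and $S_t-S_r$ is independent of $\CF_r$ for all $r<t$. Filtrations are completed, which does not affect this property. As usual, a \emph{weak solution} consists of a filtered probability space, an $(\CF_t)$-stable process $S$ and an adapted c\`adl\`ag process $X$ for which \eqref{pathint} and \eqref{sde} hold almost surely. Since $b(s+\cdot,\cdot)$ again satisfies \eqref{cond}, \emph{we take $s=0$ from now on}.

Let $\mathbb D$ be the space of c\`adl\`ag paths $\BR_+\to\Rd$ with the Skorokhod topology, and $\mathbb W$ the space of continuous paths with locally uniform convergence. Both are Polish, and convergence in $\mathbb D$ implies convergence at each continuity point of the limit. Apart from basic integration theory and Fourier analysis, we use three standard facts.
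\begin{itemize}
\item (Prokhorov, Skorokhod; see \cite{Bi}.) A tight sequence of laws on a Polish space has a subsequence that is realized by almost surely convergent random elements on one probability space.
\item (Lusin.) For a Borel map $b:[0,T]\times\Rd\to\Rd$ and $\epsilon>0$ there is a relatively open set $O$ with $|O|<\epsilon$ such that the restriction of $b$ to the complement of $O$ is continuous.
\item (Vitali.) On a finite measure space, a sequence that converges in measure and is bounded in $L^\theta$ for some $\theta>1$ converges in $L^1$.
\end{itemize}

\section{Some Analytical Estimates}

\begin{lemma}\label{kernel}
For $t>0$, $S_t$ has a density $p_t\in C^1(\Rd)$. Put $k_t:=p_t+|\nabla p_t|$. For all $T>0$ and $p\in[1,\infty]$ there is a constant $C$ such that
\[
\|k_t\|_{p^*}\le C\,t^{-(1+d/p)/\alpha},\qquad 0<t\le T.
\]
\end{lemma}

\begin{proof}
We have $\operatorname{Re}\psi(u)=c_\alpha\int|u\cdot\xi|^\alpha\mu(d\xi)$ with $c_\alpha>0$. By Assumption \ref{nondeg} this continuous function has no zero on the unit sphere, so $\operatorname{Re}\psi(u)\ge c|u|^\alpha$ for some $c>0$. Let
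\[
\psi_1(u):=\int_{\{|y|\le1\}}\big(1-e^{iu\cdot y}+iu\cdot y\big)\,\nu(dy).
\]
Then $\operatorname{Re}\psi_1(u)\ge c|u|^\alpha-2\nu(\{|y|>1\})$. Since $\int_{\{|y|\le1\}}|y|^2\nu(dy)<\infty$, the function $\psi_1$ is smooth and each of its derivatives grows at most linearly. Hence $e^{-\psi_1}$ is a Schwartz function, and so it is the Fourier transform of a Schwartz function $\varphi$. The remaining factor $e^{-(\psi-\psi_1)}$ is the characteristic function of a shifted compound Poisson law $\pi$. Thus $p_1=\varphi*\pi$ and $\nabla p_1=(\nabla\varphi)*\pi$ are continuous and lie in $L^1\cap L^\infty$.

By \eqref{scaling}, $p_t(z)=t^{-d/\alpha}p_1(t^{-1/\alpha}(z-t\gamma)+\gamma)$. Therefore
\[
\|p_t\|_{p^*}=t^{-d/(\alpha p)}\|p_1\|_{p^*},\qquad
\|\nabla p_t\|_{p^*}=t^{-(1+d/p)/\alpha}\|\nabla p_1\|_{p^*}.\qedhere
\]
\end{proof}

Set $k_t:=0$ for $t\le0$. For a compact interval $I\subset\BR_+$ and a Borel function $g\ge0$, define
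\[
N_I(g):=\sup_{(r,y)\in I\times\Rd}\ \int_I\int_{\Rd}k_{t-r}(z-y)\,g(t,z)\,dz\,dt .
\]
With $p,q$ as in \eqref{cond}, fix numbers $\theta,\ell\in(1,\infty)$ such that $\theta(d/p+\alpha/q)<\alpha-1$ and $(d+\alpha)/\ell<\alpha-1$. We shall use the weight
\[
w:=1+|b|^\theta,\qquad\text{which satisfies}\quad w\ge1\quad\text{and}\quad w\ge|b| .
\]

\begin{lemma}\label{small}
Let $T>0$.

\noindent (i) We have $N_{[0,T]}(w)<\infty$, and there is $\delta>0$ such that $N_I(w)\le1/2$ for every compact interval $I\subset[0,T]$ with $|I|\le\delta$.

\noindent (ii) There is a constant $C$ such that $N_{[0,T]}(\bfi_O)\le C|O|^{1/\ell}$ for all Borel sets $O\subset[0,T]\times\Rd$.
\end{lemma}

\begin{proof}
Let $p_0,q_0\in(0,\infty]$ satisfy $d/p_0+\alpha/q_0<\alpha-1$. Then $p_0,q_0>1$ and $\eta:=1/q_0^*-(1+d/p_0)/\alpha>0$. H\"older's inequality in space and in time, together with Lemma \ref{kernel}, gives for $I\subset[0,T]$
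\[
N_I(g)\le\Big(\int_0^{|I|}\|k_t\|_{p_0^*}^{q_0^*}\,dt\Big)^{1/q_0^*}\|g\|_{L^{q_0}(I;L^{p_0})}
\le C|I|^\eta\,\|g\|_{L^{q_0}([0,T];L^{p_0})}.
\]
The choice $p_0=q_0=\ell$ proves (ii). For (i), write $b=b_1+b_2$ as in \eqref{cond}, so that $w\le(1+2^\theta|b_1|^\theta)+2^\theta|b_2|^\theta$. Apply the bound to the first summand with $(p_0,q_0)=(\infty,\infty)$ and to the second with $(p_0,q_0)=(p/\theta,q/\theta)$.
\end{proof}

\section{Occupation Densities of Stable Processes with Drift}

In this section $S$ is an $(\CF_t)$-stable process, $\beta$ is a progressively measurable $\Rd$-valued process with $\int_0^t|\beta_r|\,dr<\infty$ a.s.\ for all $t$, and
\begin{equation}\label{drifted}
X_t=x+S_t+\int_0^t\beta_r\,dr .
\end{equation}

\begin{proposition}\label{duhamel}
Let $I\subset\BR_+$ be a compact interval with left endpoint $a$, let $\Gamma\in\CF_a$, and suppose that $m:=\bfE\int_I|\beta_r|\,dr<\infty$. Then
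\begin{equation}\label{rho}
\rho(t,z):=\bfE\big[\bfi_\Gamma\,p_{t-a}(z-X_a)\big]-\bfE\Big[\bfi_\Gamma\int_a^t\beta_r\cdot\nabla p_{t-r}(z-X_r)\,dr\Big]
\end{equation}
converges absolutely and is nonnegative for a.e.\ $(t,z)\in I\times\Rd$. For every Borel function $g\ge0$,
\begin{equation}\label{occ}
\bfE\Big[\bfi_\Gamma\int_Ig(t,X_t)\,dt\Big]=\int_I\int_{\Rd}g\rho\,dz\,dt\le(1+m)\,N_I(g).
\end{equation}
\end{proposition}

\begin{proof}
The integrals in \eqref{rho}, taken with absolute values, are dominated by
\[
\bar\rho(t,z):=\bfE\Big[k_{t-a}(z-X_a)+\int_I|\beta_r|\,k_{t-r}(z-X_r)\,dr\Big].
\]
By Tonelli's theorem and the definition of $N_I$,
\begin{equation}\label{bar}
\int_I\int_{\Rd}g\bar\rho\,dz\,dt\le(1+m)N_I(g),\qquad g\ge0 .
\end{equation}
Since $N_I(1)<\infty$ by Lemma \ref{small}(i), $\bar\rho$ is integrable. So $\rho$ is defined a.e., and $|\rho|\le\bar\rho$.

Now let $g\in C_c^1(\BR^{1+d})$ and fix $t\in I$ with $t>a$. By \eqref{drifted}, the curve $r\mapsto X_r+S_t-S_r$ is absolutely continuous on $[a,t]$ with derivative $\beta_r$. The chain rule gives
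\begin{equation}\label{chain}
g(t,X_t)=g(t,X_a+S_t-S_a)+\int_a^t\beta_r\cdot\nabla g(t,X_r+S_t-S_r)\,dr .
\end{equation}
For $a\le r<t$, the increment $S_t-S_r$ has density $p_{t-r}$ and is independent of $\CF_r$. Hence, with an integration by parts in the second line,
\begin{align*}
\bfE\big[g(t,X_a+S_t-S_a)\,\big|\,\CF_a\big]&=\int_{\Rd}g(t,z)\,p_{t-a}(z-X_a)\,dz,\\
\bfE\big[\nabla g(t,X_r+S_t-S_r)\,\big|\,\CF_r\big]&=-\int_{\Rd}g(t,z)\,\nabla p_{t-r}(z-X_r)\,dz .
\end{align*}
Multiply \eqref{chain} by $\bfi_\Gamma$, take expectations and integrate over $t\in I$. As $\bfi_\Gamma\beta_r$ is $\CF_r$-measurable, we obtain the equality in \eqref{occ} for this $g$. Fubini's theorem applies because $m<\infty$ and $\bar\rho$ is integrable.

Both sides of that equality integrate $g$ against a finite signed Borel measure. The two measures agree on $C_c^1$, so they are equal. Thus $\rho\ge0$ a.e., and the equality holds for all Borel $g\ge0$. The inequality in \eqref{occ} follows from \eqref{bar}.
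\end{proof}

The hypothesis of the next result is chosen to cover both the solutions of \eqref{sde} and their delayed approximations. No moment of $\beta$ is assumed.

\begin{corollary}\label{krylov}
Suppose that, almost surely,
\begin{equation}\label{dom}
\int_0^t|\beta_r|\,dr\le\int_0^t|b(r,X_r)|\,dr\qquad\text{for all }t\ge0 .
\end{equation}
Then for every $T>0$ and every Borel function $g\ge0$,
\begin{equation}\label{kry}
\bfE\int_0^Tg(t,X_t)\,dt\le K_T\,N_{[0,T]}(g),
\end{equation}
where $K_T:=2+T\big(2N_{[0,T]}(w)\big)^{1/(\theta-1)}<\infty$.
\end{corollary}

\begin{proof}
For $M>0$ let $\tau:=T\wedge\inf\{t:\int_0^t|\beta_r|\,dr\ge M\}$ and $m:=\bfE\int_0^\tau|\beta_r|\,dr\le M$. The process with drift $\beta_r\bfi_{\{r\le\tau\}}$ coincides with $X$ up to time $\tau$. Applying \eqref{occ} to it, with $I=[0,T]$ and $\Gamma=\Omega$, we get
\begin{equation}\label{stopped}
\bfE\int_0^\tau g(t,X_t)\,dt\le(1+m)N_{[0,T]}(g).
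\end{equation}
By \eqref{dom}, H\"older's inequality and \eqref{stopped} with $g=w$,
\[
m^\theta\le T^{\theta-1}\,\bfE\int_0^\tau|b(t,X_t)|^\theta\,dt\le T^{\theta-1}(1+m)N_{[0,T]}(w).
\]
So either $m\le1$ or $m^{\theta-1}\le2T^{\theta-1}N_{[0,T]}(w)$. In both cases $1+m\le K_T$. As $M\to\infty$ we have $\tau\uparrow T$ a.s., and \eqref{stopped} yields \eqref{kry} by monotone convergence.
\end{proof}

\section{Existence and Uniqueness of Weak Solutions}

\subsection*{Proof of Theorem \ref{main}}
``\textit{Existence}'': Let $S$ be the stable process with its natural filtration, and let $b_n:=b\bfi_{\{|b|\le n\}}$. Define $X^n$ by
\begin{equation}\label{delay}
X^n_t=x+S_t+A^n_t,\qquad A^n_t=\int_0^{(t-1/n)^+}b_n(r,X^n_r)\,dr .
\end{equation}
These formulas determine an adapted c\`adl\`ag process explicitly, first on $[0,1/n]$, then on $[0,2/n]$, and so on. It has the form \eqref{drifted} with the bounded drift $\beta^n_t=b_n(t-1/n,X^n_{t-1/n})$ for $t\ge1/n$ and $\beta^n_t=0$ for $t<1/n$. This drift satisfies \eqref{dom}, so \eqref{kry} holds for every $X^n$. In particular, for all $n$ and $T$,
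\begin{equation}\label{moment}
\bfE\int_0^T|\beta^n_t|^\theta\,dt\le\bfE\int_0^T|b(t,X^n_t)|^\theta\,dt\le K_TN_{[0,T]}(w)<\infty .
\end{equation}

``\textit{Step 1}'': We extract a limit. For $0\le r\le t\le T$, H\"older's inequality gives
\[
|A^n_t-A^n_r|\le(t-r)^{1-1/\theta}\Big(\int_0^T|\beta^n_u|^\theta\,du\Big)^{1/\theta}.
\]
Since $A_0^n=0$, it follows from \eqref{moment}, Markov's inequality and the Arzel\`a--Ascoli theorem that $(A^n)$ is tight in $\mathbb W$. Hence the pairs $(S,A^n)$ are tight in $\mathbb D\times\mathbb W$. Along a subsequence, there are copies $(\tilde S^n,\tilde A^n)$ of these pairs on a space $(\tilde\Omega,\tilde\CF,\tilde\bfP)$ that converge a.s.\ to some $(\tilde S,\tilde A)$. Put
\[
\tilde X^n:=x+\tilde S^n+\tilde A^n,\qquad\tilde X:=x+\tilde S+\tilde A .
\]
The relations \eqref{kry} and \eqref{delay} and the second inequality in \eqref{moment} depend only on the law of $(S,A^n)$, so they hold for the copies.

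The process $\tilde S$ has the law of $S$ and is therefore a.s.\ continuous at each fixed time. Thus
\begin{equation}\label{pointwise}
(\tilde S^n_t,\tilde X^n_t)\to(\tilde S_t,\tilde X_t)\quad\text{a.s.},\qquad\text{for each }t\ge0 .
\end{equation}
For $r_1,\dots,r_j\le r<t$, the increment $\tilde S^n_t-\tilde S^n_r$ is independent of $(\tilde S^n_{r_i},\tilde X^n_{r_i})_{i\le j}$, and by \eqref{pointwise} this independence passes to the limit. So $\tilde S$ is a stable process for the filtration generated by $(\tilde S,\tilde X)$.

``\textit{Step 2}'': We identify $\tilde A$. Fix $T$ and let $\Lambda:=dt\otimes\tilde\bfP$ on $[0,T]\times\tilde\Omega$. By \eqref{pointwise}, $Z_n:=(t,\tilde X^n_t)$ converges $\Lambda$-a.e.\ to $Z:=(t,\tilde X_t)$. Given $\epsilon>0$, choose $O$ as in Lusin's theorem. Since the restriction of $b$ to the complement of $O$ is continuous,
\[
|b(Z_n)-b(Z)|\,\bfi_{\{Z_n\notin O,\ Z\notin O\}}\to0\qquad\Lambda\text{-a.e.}
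\]
By \eqref{kry} and Lemma \ref{small}(ii), $\Lambda(Z_n\in O)\le C\epsilon^{1/\ell}$ with $C$ independent of $n$ and $\epsilon$. As $O$ is open, $\bfi_O(Z)\le\liminf_n\bfi_O(Z_n)$ a.e., and Fatou's lemma gives the same bound for $\Lambda(Z\in O)$. Since $\epsilon$ is arbitrary, $b(Z_n)\to b(Z)$ in $\Lambda$-measure.

By \eqref{moment}, the sequence $b(Z_n)$ is bounded in $L^\theta(\Lambda)$. Vitali's theorem shows that it converges to $b(Z)$ in $L^1(\Lambda)$, and so does $b_n(Z_n)$, because $|b-b_n|\le n^{1-\theta}|b|^\theta$. In particular $b(Z)\in L^1(\Lambda)$, which gives \eqref{pathint}. By \eqref{delay}, for $t\le T$,
\[
\tilde\bfE\Big|\tilde A^n_t-\int_0^tb(r,\tilde X_r)\,dr\Big|
\le\|b_n(Z_n)-b(Z)\|_{L^1(\Lambda)}+\tilde\bfE\int_{(t-1/n)^+}^t|b(r,\tilde X_r)|\,dr,
\]
and the right-hand side tends to $0$. Hence $\tilde A_t=\int_0^tb(r,\tilde X_r)\,dr$ a.s. Both sides are continuous in $t$ and $T$ is arbitrary, so $(\tilde X,\tilde S)$ is a weak solution of \eqref{sde}.

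\medskip
``\textit{Uniqueness}'': Let $X$ and $X'$ be weak solutions starting from $x$, with expectations $\bfE$ and $\bfE'$. Fix $T$ and take $\delta$ from Lemma \ref{small}(i). A solution satisfies \eqref{dom} with $\beta_t=b(t,X_t)$, so Corollary \ref{krylov} gives
\begin{equation}\label{finite}
\bfE\int_0^Tw(t,X_t)\,dt+\bfE'\int_0^Tw(t,X'_t)\,dt<\infty .
\end{equation}
Consider times $0=t_0<t_1<\dots<t_J<T$ with gaps less than $\delta$. We show by induction on $j$ that $V_j:=(X_{t_0},\dots,X_{t_j})$ and $V'_j:=(X'_{t_0},\dots,X'_{t_j})$ have the same law. For $j=0$ this is clear. Assume it for some $j<J$, let $B$ be a Borel set, and put
\[
a:=t_j,\qquad I:=[a,(a+\delta)\wedge T],\qquad\Gamma:=\{V_j\in B\},\qquad\Gamma':=\{V'_j\in B\}.
\]
By \eqref{finite}, Proposition \ref{duhamel} applies to $(X,\Gamma)$ and to $(X',\Gamma')$. Let $\rho$ and $\rho'$ be the resulting densities. By \eqref{occ} and \eqref{finite},
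\[
\Delta:=\int_I\int_{\Rd}w\,|\rho-\rho'|\,dz\,dt<\infty .
\]

Fix $(t,z)$ at which \eqref{rho} converges absolutely. Apply the equality in \eqref{occ} to the positive and negative parts of $(r,y)\mapsto\bfi_{\{r<t\}}\,b(r,y)\cdot\nabla p_{t-r}(z-y)$. This turns \eqref{rho} into
\[
\rho(t,z)=\bfE\big[\bfi_\Gamma\,p_{t-a}(z-X_a)\big]-\int_a^t\int_{\Rd}b(r,y)\cdot\nabla p_{t-r}(z-y)\,\rho(r,y)\,dy\,dr .
\]
The density $\rho'$ satisfies the same equation, and by the induction hypothesis the first term on the right is the same. Subtracting, and using $|b|\le w$, we find for a.e.\ $(t,z)\in I\times\Rd$
\[
|\rho-\rho'|(t,z)\le\int_I\int_{\Rd}k_{t-r}(z-y)\,w(r,y)\,|\rho-\rho'|(r,y)\,dy\,dr .
\]
Multiply by $w(t,z)$ and integrate over $I\times\Rd$. Tonelli's theorem gives
\[
\Delta\le N_I(w)\,\Delta\le\tfrac12\Delta .
\]
Hence $\Delta=0$, that is, $\rho=\rho'$ a.e.

By \eqref{occ}, for each bounded continuous $f\ge0$ on $\Rd$ we now have
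\[
\bfE[\bfi_\Gamma f(X_t)]=\bfE'[\bfi_{\Gamma'}f(X'_t)]\qquad\text{for a.e.\ }t\in I .
\]
Both sides are right-continuous in $t$, so they also agree at $t_{j+1}$, which is an interior point of $I$. As $B$ and $f$ are arbitrary, $V_{j+1}$ and $V'_{j+1}$ have the same law, and the induction is complete.

Every finite subset of $[0,T)$ is contained in such a sequence of times, and $T$ is arbitrary. Thus $X$ and $X'$ have the same finite-dimensional distributions, and hence the same law on $\mathbb D$. \qed

\end{document}
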